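# Total acyclicity of Q-shaped diagrams from a single complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang proved that an acyclic $Q$-shaped diagram $P$ of projective modules is totally acyclic if and only if all the modules $K_q(P)$, or all the modules $C_q(P)$, are Gorenstein projective. We give a short proof from the definitions. The point is that $C_q(P)\cong K_{\mathbb Sq}(P)$, where $\mathbb S$ is the Serre functor: both are the image of the same differential in one exact complex. We also give direct proofs of Liang's other two main results, and find the optimal hypothesis in his comparison with ordinary complexes.

## 1. Statements and earlier work

### Setting

Let $k\ne0$ be a commutative noetherian hereditary ring, that is, a finite product of Dedekind domains and fields. Let $A$ be any $k$-algebra and put $D=\operatorname{Hom}_k(-,k)$. Let $Q$ be a small $k$-linear category satisfying the hypotheses of Holm and Jørgensen [HJ24, Setup 2.9]:

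- Each $Q(p,q)$ is finitely generated projective over $k$. For each $q$, only finitely many $p$ have $Q(p,q)\ne0$ or $Q(q,p)\ne0$.
- There is a $k$-linear autoequivalence $\mathbb S$ with natural isomorphisms $DQ(p,q)\cong Q(q,\mathbb Sp)$.
- There is a nilpotent ideal $\mathfrak r$ with $\mathfrak r(p,q)=Q(p,q)$ for $p\neq q$, such that each unit map $k\to Q(q,q)/\mathfrak r(q,q)$ is bijective.

These hypotheses also hold for $Q^{\rm op}$. Distinct objects are not isomorphic, so $\mathbb S$ permutes the objects. Since $k$ is reduced, $\mathfrak r(q,q)$ is the set of nilpotent elements of $Q(q,q)$, so $\mathbb S$ preserves $\mathfrak r$.

Left and right *$Q$-modules* are covariant and contravariant $k$-linear functors from $Q$ to $k$-modules. A $Q$-module is *acyclic* if it has finite projective or finite injective dimension. (These two conditions are equivalent; see [HJ22].) The *stalks* are
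$$S\langle q\rangle=Q(q,-)/\mathfrak r(q,-),\qquad S\{q\}=Q(-,q)/\mathfrak r(-,q).$$

A *diagram* is a $k$-linear functor $P$ from $Q$ to $A$-modules. It is *acyclic* if its underlying $Q$-module is. Define $A$-modules
$$K_q(P)=\operatorname{Hom}_Q(S\langle q\rangle,P),\qquad C_q(P)=S\{q\}\otimes_QP.$$
An acyclic diagram $P$ of projective $A$-modules is *totally acyclic* if the right $Q$-module $\operatorname{Hom}_A(P,L)$ is acyclic for every projective $A$-module $L$.

Likewise, an exact complex $X$ of projective $A$-modules is *totally acyclic* if $\operatorname{Hom}_A(X,L)$ is exact for every projective $L$. The cycles of such complexes are the *Gorenstein projective* modules. By definition, each such module $G$ satisfies $\operatorname{Ext}_A^1(G,L)=0$.

### Results

The main theorem is [L, Theorem B].

**Theorem 1.** *For an acyclic diagram $P$ of projective $A$-modules, the following are equivalent.*

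(i) *$P$ is totally acyclic.*

(ii) *$K_q(P)$ is Gorenstein projective for every $q$.*

(iii) *$C_q(P)$ is Gorenstein projective for every $q$.*

Section 2 contains its complete proof. Sections 3 and 4 prove the next two results. Theorem 2(a) is [L, Theorem A], and Theorem 3 is [L, Theorem C].

**Theorem 2.** *Consider the conditions:*

(α) *every exact complex of projective $A$-modules is totally acyclic;*

(β) *every acyclic diagram of projective $A$-modules is totally acyclic.*

(a) *Condition (α) implies (β). The converse holds if $\mathbb Sq\ne q$ for some $q$.*

(b) *For fixed $Q$, the converse holds for all $k$-algebras $A$ if and only if no nonzero element of $k$ annihilates $\mathfrak r$. When $k$ is a domain, this just says $\mathfrak r\neq0$.*

**Theorem 3.** *For every $N\ge2$ there is a triangle equivalence $K^N_{\rm tac}(\operatorname{Prj}A)\simeq\operatorname{stab}^N(\operatorname{GP}(A))$.*

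### Earlier work and what is new

Iyengar and Krause [IK] showed that (α) characterizes Gorenstein rings among commutative noetherian rings with a dualizing complex. Holm and Jørgensen [HJ26] proved the analogue for (β) over commutative noetherian rings, assuming $\mathbb Sq\ne q$ for some $q$. They used an adjoint triple $({}_q\Delta,\nabla_q,\Delta_q)$ between diagrams and complexes, whose middle functor is due to Jasso.

The only earlier proof of Theorem 1 that I know is Liang's. It proves four implications using two families of complexes. Most of the work is in (ii)⇒(i). There, every syzygy of every stalk is filtered, and an induction shows that every cycle of $\nabla_qP$ is Gorenstein projective. The result is then transferred back to $P$. This uses the description of Gorenstein projective $Q$-modules [DSS], closure properties of Gorenstein projective $A$-modules [Ho], and several lemmas from [HJ22, HJ26].

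The contributions here are as follows.

1. **The isomorphism $C_q(P)\cong K_{\mathbb Sq}(P)$ makes (ii) and (iii) the same statement.** Both implications involving (ii) disappear, along with the tools just listed. What remains is one tensor–Hom adjunction, which Liang also uses for (i)⇔(iii). He records the isomorphism for $N$-complexes [L, Lemma 4.3], but not for general $Q$.

2. **The proof of Theorem 1 quotes only textbook homological algebra.** It needs two known background facts, which [L] imports from [HJ26, §2] and [HJ22, Theorem 7.1]. We give short proofs of both as Lemmas 4 and 5.

3. **Theorem 2 needs no adjoint triple, Frobenius structure or Verdier quotient.** To my knowledge, part (b) is new.

4. **Theorem 3 needs no acyclic arrays or recursive construction of homotopies.** Liang adapts those arguments from Brightbill and Miemietz [BM], who treated the Gorenstein case. A version for Frobenius categories is due to Frank and Schulze [FS, Theorem A]. We use neither equivalence.

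## 2. Proof of Theorem 1

### Background

Call a $Q$-module $M$ a *lattice* if $\bigoplus_qM(q)$ is finitely generated projective over $k$. Since $k$ is noetherian and hereditary, submodules of lattices are lattices. Stalks are lattices. So are finite direct sums of representables, which we call *free lattices*. A *test complex* is an exact $\mathbb Z$-indexed complex of free lattices.

The functor $M\mapsto M^\dagger=DM\circ\mathbb S^{-1}$ is an exact duality from right lattices to left lattices. It satisfies
$$Q(-,q)^\dagger\cong Q(q,-),\qquad S\{q\}^\dagger\cong S\langle\mathbb Sq\rangle. \tag{1}$$
The first isomorphism is Serre duality and is natural in $q$. In particular, $\dagger$ matches right test complexes with left test complexes.

For a free right lattice $F$ and any left $Q$-module $Y$ we have
$$F\otimes_QY\cong\operatorname{Hom}_Q(F^\dagger,Y), \tag{2}$$
naturally in $F$ and $Y$. Indeed, for $F=Q(-,q)$ both sides are $Y(q)$, naturally in $q$. (Compare [HJ26, Lemma 1.3].)

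**Lemma 4.** *Every lattice $M$ is $\operatorname{Coker}(T_1\to T_0)$ for some test complex $T$.*

*Proof.* Finitely many generators give a surjection from a free lattice onto $M$, and its kernel is a lattice. By duality, $M$ also embeds in a free lattice with lattice cokernel. Iterate both constructions and splice. ∎

**Lemma 5.** *For a left $Q$-module $Y$, the following are equivalent.*

(a) *$Y$ is acyclic.*

(b) *$\operatorname{Hom}_Q(U,Y)$ is exact for every left test complex $U$. Equivalently, by (2), $T\otimes_QY$ is exact for every right test complex $T$.*

(c) *$\operatorname{Ext}^1_Q(S\langle q\rangle,Y)=0$ for every $q$.*

*The same holds with left and right interchanged.*

*Proof.* (a)⇒(b). Injective modules satisfy the first form of (b), and projective modules satisfy the second. If two terms of a short exact sequence satisfy (b), so does the third. Now induct on the injective or projective dimension.

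(b)⇒(c). Apply Lemma 4 to $S\langle q\rangle$.

(c)⇒(a). Let $M$ be a left lattice. As in [HJ22, §7], filter it by the submodules $M_i$ of elements killed by $\mathfrak r^i$. This filtration is finite. Applying a finite set of $k$-generators of $\bigoplus_p\mathfrak r^i(q,p)$ embeds $M(q)/M_i(q)$ in a finite sum of values of $M$. Hence $M_{i+1}/M_i$ is a lattice. It is killed by $\mathfrak r$, so it is a summand of a finite sum of stalks. Thus (c) gives $\operatorname{Ext}_Q^1(M,Y)=0$.

In particular, for every submodule $I\subseteq Q(q,-)$,
$$\operatorname{Ext}_Q^2(Q(q,-)/I,Y)\cong\operatorname{Ext}_Q^1(I,Y)=0.$$
By Baer's criterion, $Y$ has injective dimension at most one. ∎

### The proof

Let $P$ be an acyclic diagram and fix $q$. Choose a test complex $T$ with $\operatorname{Coker}(T_1\to T_0)=S\{q\}$. By Lemma 5, the complex of $A$-modules
$$X=T\otimes_QP$$
is exact. By right exactness of the tensor product, $\operatorname{Coker}(X_1\to X_0)=C_q(P)$.

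Dualizing $0\to S\{q\}\to T_{-1}\to T_{-2}$ gives an exact sequence
$$T_{-2}^\dagger\to T_{-1}^\dagger\to S\langle\mathbb Sq\rangle\to0.$$
Apply $\operatorname{Hom}_Q(-,P)$ and use (2) to get $\operatorname{Ker}(X_{-1}\to X_{-2})\cong K_{\mathbb Sq}(P)$. Since $X$ is exact,
$$C_q(P)\;\cong\;\operatorname{Im}(X_0\to X_{-1})\;\cong\;K_{\mathbb Sq}(P). \tag{3}$$
These isomorphisms are $A$-linear and natural in the acyclic diagram $P$. As $\mathbb S$ permutes the objects, this proves **(ii)⇔(iii)**.

Now assume that the values of $P$ are projective. The terms of $X$ are finite sums of these values, so they are projective too. For any projective $A$-module $L$, adjunction gives
$$\operatorname{Hom}_A(X,L)\cong\operatorname{Hom}_{Q^{\rm op}}\bigl(T,\operatorname{Hom}_A(P,L)\bigr). \tag{4}$$

**(i)⇒(iii).** The right side of (4) is exact by Lemma 5. So $X$ is totally acyclic, and $C_q(P)$ is Gorenstein projective.

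**(iii)⇒(i).** Taking $H^1$ in (4) gives
$$\operatorname{Ext}^1_{Q^{\rm op}}\bigl(S\{q\},\operatorname{Hom}_A(P,L)\bigr)\cong\operatorname{Ext}^1_A(C_q(P),L)=0.$$
This holds for every $q$, so $\operatorname{Hom}_A(P,L)$ is acyclic by Lemma 5. ∎

## 3. Proof of Theorem 2

### Part (a)

Let $P$ be an acyclic diagram of projectives. By (3), each $C_q(P)$ is a cycle of an exact complex of projectives. So (α) implies (β) by Theorem 1.

Conversely, assume (β), and let $X$ be any exact complex of projective $A$-modules. Fix an object $q$, arbitrary for now. The stalk $S\langle q\rangle$ is a quotient of $Q(q,-)$. By (1), it embeds in $Q(\mathbb S^{-1}q,-)$ with lattice cokernel. The proof of Lemma 4 therefore gives a test complex $U$ whose differential $U_0\to U_{-1}$ is the composite
$$Q(q,-)\twoheadrightarrow S\langle q\rangle\hookrightarrow Q(\mathbb S^{-1}q,-).$$
Form the direct sum total complex $W=U\otimes_kX$, a complex of diagrams, and put
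$$P=\operatorname{Coker}(W_1\to W_0).$$

*The values of $P$ are projective.* Any test complex evaluated at an object $p$ is contractible, since it is an exact complex of projectives over the hereditary ring $k$. So $W(p)$ is a contractible complex of projective $A$-modules. Hence $W$ is exact and $P(p)$ is projective.

*$P$ is acyclic.* Each $W_n$ is a direct sum of diagrams $Q(p,-)\otimes_kX_j$. Tensoring one of these with a right test complex $T$ gives the contractible complex $T(p)\otimes_kX_j$. So $W_n$ is acyclic by Lemma 5, and (3) gives
$$K_{\mathbb Sp}(W)\cong C_p(W)\cong C_p(U)\otimes_kX.$$
The last complex is exact. Indeed, $X$ is exact, and $C_p(U)$, being a complex of projectives over a hereditary ring, is a direct sum of two-term complexes of projectives. Since $W_{-1}$ is acyclic, the exact sequence $0\to P\to W_{-1}\to W_{-2}\to W_{-3}$ gives
$$\operatorname{Ext}^1_Q(S\langle\mathbb Sp\rangle,P)\cong H_{-2}(K_{\mathbb Sp}(W))=0$$
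for every $p$. Now apply Lemma 5.

By (β) and Theorem 1, $C_q(P)$ is Gorenstein projective. Put $V=C_q(U)$, so that
$$C_q(P)=\operatorname{Coker}\bigl((V\otimes_kX)_1\to(V\otimes_kX)_0\bigr).$$
We have $V_0=k$. The map $V_1\to V_0$ is zero, because $U_1\to U_0$ has image $\mathfrak r(q,-)$.

Suppose that $\mathbb Sq\ne q$. Then $V_{-1}=S\{q\}(\mathbb S^{-1}q)=0$, and so
$$X=V_0\otimes_kX\ \text{ is a direct summand of the complex }\ V\otimes_kX. \tag{5}$$
It follows that $G=\operatorname{Coker}(X_1\to X_0)$ is a summand of $C_q(P)$. Hence $H^1\operatorname{Hom}_A(X,L)=\operatorname{Ext}^1_A(G,L)=0$ for every projective $L$. Applying this to all shifts of $X$ proves (α). ∎

### Part (b)

For each primitive idempotent $e\in k$, the ring $ek$ is a domain, and the modules $eQ(q,p)$ are torsion-free over it.

Suppose that no nonzero scalar annihilates $\mathfrak r$, and assume (β). The complex $X$ is the finite direct sum of the complexes $eX$, so we may assume $X=eX$. Choose $q$, $p$ and $0\ne f\in e\mathfrak r(q,p)$, and run the construction above with this $q$. The hypothesis $\mathbb Sq\neq q$ was used only for (5), so it suffices to prove (5) when $\mathbb Sq=q$.

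In that case $U_0\to U_{-1}$ is precomposition with some $\lambda\,\mathrm{id}+\rho$, where $\lambda\in k$ and $\rho\in\mathfrak r(q,q)$. This map kills $f$, so $f\rho=-\lambda f$. As $\rho$ is nilpotent, $\lambda^nf=0$ for large $n$, and therefore $e\lambda=0$. The map $V_0\to V_{-1}$ is multiplication by $\lambda$, so it vanishes after tensoring with $X$. This gives (5).

Conversely, if a nonzero scalar annihilates $\mathfrak r$, then $e\mathfrak r=0$ for some primitive idempotent $e$. Let $F$ be the fraction field of $ek$. As in Liang's example, take $A=F[x,y]/(x,y)^2$. Then $\mathfrak r$ acts as zero on every diagram, so $K_q(P)=P(q)$, and (β) holds by Theorem 1. But $A$ is artinian and not Gorenstein, so (α) fails by the result of Iyengar and Krause quoted in Section 1 [IK, Corollary 5.5]. ∎

## 4. Proof of Theorem 3

### The two categories

An *$N$-complex* is a sequence of modules $P_n$ with maps $d\colon P_n\to P_{n-1}$ such that $d^N=0$. Put $Z_n^r=\operatorname{Ker}(d^r\colon P_n\to P_{n-r})$ for $0\le r\le N$. By definition, $P$ is *$N$-acyclic* if all the ordinary complexes
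$$\cdots\xrightarrow{d^{r}}P_{n+N-r}\xrightarrow{d^{N-r}}P_n\xrightarrow{d^r}P_{n-r}\xrightarrow{d^{N-r}}\cdots\qquad(0<r<N) \tag{6}$$
are exact. An $N$-acyclic $N$-complex of projectives is *totally $N$-acyclic* if $\operatorname{Hom}_A(P,L)$ is $N$-acyclic for all projective $L$. This says that all the complexes (6) are totally acyclic. Equivalently, all the modules $Z_n^r$ are Gorenstein projective.

We use that Gorenstein projectives are closed under extensions [Ho, Theorem 2.5]. We also recall the standard facts that define the two triangulated categories in the theorem.

- The $N$-complexes of projectives, with degreewise split exact sequences, form a Frobenius category whose stable category is the homotopy category [IKM, §2]. Its projective-injectives are the sums $\bigoplus_nI_n(L_n)$. Here $I_n(L)$ has the projective module $L$ in degrees $n,\dots,n-N+1$, joined by identity maps.

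- Let $\mathcal T$ be the full subcategory of totally $N$-acyclic complexes. By (6), it contains the projective-injectives and has the two-out-of-three property. So it is Frobenius with the same projective-injectives. Its stable category is $K^N_{\rm tac}(\operatorname{Prj}A)$.

- Let $\mathcal M$ be the category of chains $0=M_0\subseteq M_1\subseteq\dots\subseteq M_{N-1}$ whose factors $M_r/M_{r-1}$ are Gorenstein projective. With termwise exact sequences it is Frobenius, and its projective-injectives are the chains with projective factors [BM, Proposition 3.9 and Theorem 3.12]. Its stable category is $\operatorname{stab}^N(\operatorname{GP}(A))$.

### Step 1: complexes as sequences of flags

Call a chain $E=(0=E_0\subseteq\dots\subseteq E_N)$ a *flag* if $E_N$ is projective and all factors are Gorenstein projective. Morphisms of flags are filtration-preserving maps. Define two functors from flags to $\mathcal M$ by
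$$s(E)=(E_r)_{0\le r<N},\qquad t(E)=(E_{r+1}/E_1)_{0\le r<N}.$$

If $P\in\mathcal T$, then $d$ induces isomorphisms $Z_n^{r+1}/Z_n^1\cong Z_{n-1}^r$, and $d^{r-1}$ induces
$$Z_n^r/Z_n^{r-1}\cong Z^1_{n-r+1}\qquad(1\le r\le N). \tag{7}$$
So $P$ gives flags $E^n=(Z^r_n)_r$ together with isomorphisms $t(E^n)\cong s(E^{n-1})$.

Conversely, given such flags and isomorphisms, put $P_n=E^n_N$ and let $d$ be the composite
$$E^n_N\twoheadrightarrow E^n_N/E^n_1\cong E^{n-1}_{N-1}\hookrightarrow E^{n-1}_N.$$
Then $\operatorname{Ker}d^r=E^n_r=\operatorname{Im}d^{N-r}$ in degree $n$, so $P\in\mathcal T$. Morphisms in $\mathcal T$ correspond to compatible sequences of flag morphisms.

Define $\Phi\colon\mathcal T\to\mathcal M$ by $\Phi(P)=s(E^0)=(Z_0^r)_{r<N}$. This functor is exact, because $Z^r_0$ is both the kernel of $d^r$ and the image of $d^{N-r}$. It takes each $\bigoplus_n I_n(L_n)$ to a chain with projective factors. An exact functor preserving projective-injectives induces a triangle functor of stable categories [Ha, I.2.8]; call it $\overline\Phi$.

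### Step 2: $\Phi$ is full and essentially surjective

Both $s$ and $t$ are essentially surjective. For $s$, embed $M_{N-1}$ in a projective with Gorenstein projective cokernel. For $t$, map a projective onto $M_{N-1}$ with Gorenstein projective kernel, and take the preimages of the $M_r$.

Both are also full. A morphism $s(E)\to s(E')$ extends to $E_N\to E'_N$ because $\operatorname{Ext}^1_A(E_N/E_{N-1},E'_N)=0$. A morphism $t(E)\to t(E')$ lifts to $E_N\to E'_N$ because $E_N$ is projective. Both resulting maps preserve the filtrations.

Now lift a given object or morphism of $\mathcal M$ along $s$ to degree $0$. Continue to degrees $-1,-2,\dots$ by lifting along $s$, and to degrees $1,2,\dots$ by lifting along $t$. By Step 1, this gives a preimage under $\Phi$.

### Step 3: $\overline\Phi$ detects zero objects

If $s(E)$ or $t(E)$ has projective factors, then so does $E$. In the first case $E_{N-1}$ is projective, so its inclusion in $E_N$ splits, the cokernel being Gorenstein projective. In the second case $E_N/E_1$ is projective, so $E_1$ is a summand of $E_N$.

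Suppose that $\overline\Phi(P)=0$, so that $s(E^0)$ has projective factors. By induction in both directions, every $E^n$ has projective factors. Hence each $L_n=Z^1_{n-N+1}$ is projective. Choose sections $\sigma_n$ of the surjections $d^{N-1}\colon P_n\to L_n$. They define a morphism $\bigoplus_nI_n(L_n)\to P$, given in degree $m$ by
$$(d^j\sigma_{m+j})_j\colon\bigoplus_{0\le j<N}L_{m+j}\longrightarrow P_m.$$
By (7), the $j$-th summand maps into $Z_m^{N-j}$ and isomorphically onto the factor $Z_m^{N-j}/Z_m^{N-j-1}$. So this morphism is an isomorphism, and $P$ is zero in the stable category.

### Step 4: $\overline\Phi$ is faithful

We use an argument of Rickard [R]. Suppose that $\overline\Phi(f)=0$, and complete $f$ to a triangle $P\xrightarrow{f}P'\xrightarrow{g}P''\to\Sigma P$. Then $\overline\Phi(g)$ is a split monomorphism. By fullness there is $h$ with $\overline\Phi(hg)=\mathrm{id}$. By Step 3 the cone of $hg$ is zero, so $hg$ is invertible. Since $gf=0$, we get $f=0$.

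Thus $\overline\Phi$ is a triangle equivalence. ∎

## References

[BM] J. R. B. Brightbill and V. Miemietz, *The N-stable category*, Math. Z. 307 (2024).

[DSS] I. Dell'Ambrogio, G. Stevenson and J. Šťovíček, *Gorenstein homological algebra and universal coefficient theorems*, Math. Z. 287 (2017).

[FS] J. Frank and M. Schulze, *The stabilized bounded N-derived category of an exact category*, arXiv:2407.18708.

[Ha] D. Happel, *Triangulated Categories in the Representation Theory of Finite Dimensional Algebras*, Cambridge University Press, 1988.

[Ho] H. Holm, *Gorenstein homological dimensions*, J. Pure Appl. Algebra 189 (2004).

[HJ22] H. Holm and P. Jørgensen, *The Q-shaped derived category of a ring*, J. London Math. Soc. 106 (2022).

[HJ24] H. Holm and P. Jørgensen, *The Q-shaped derived category of a ring: compact and perfect objects*, Trans. Amer. Math. Soc. 377 (2024).

[HJ26] H. Holm and P. Jørgensen, *Acyclic and totally acyclic objects in the Q-shaped derived category*, arXiv:2608.27660.

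[IK] S. Iyengar and H. Krause, *Acyclicity versus total acyclicity for complexes over noetherian rings*, Doc. Math. 11 (2006).

[IKM] O. Iyama, K. Kato and J. Miyachi, *Derived categories of N-complexes*, J. London Math. Soc. 96 (2017).

[L] L. Liang, *Total acyclicity of Q-shaped diagrams and N-stable categories*, arXiv:2611.25451.

[R] J. Rickard, *Derived categories and stable equivalence*, J. Pure Appl. Algebra 61 (1989).
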